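\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}_N}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Var}{\mathrm{Var}}

\title{A short proof of renormalized energy concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borodin and Serfaty showed that the renormalized energy of the $\beta$-sine processes ($\beta=1,2,4$) and of the Ginibre process concentrates at an explicit constant. We prove this by one short argument, valid on the line and in the plane, which also covers the zeros of the Gaussian analytic function. The logarithmic kernel is cut at a fixed scale. Smaller scales are handled by dominated convergence. Larger scales contribute a sum of squares, which is small because the number of points in a convex set fluctuates little. We also give short proofs of the general formulas for the expected energy.
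\end{abstract}

\noindent{\bf keywords:} renormalized energy, sine processes, Ginibre ensemble, discrepancy, Ewald splitting.

\section{Introduction}

This paper gives a simpler proof of the concentration theorem of Borodin and Serfaty \cite{bs}. Starting from the work of Sandier and Serfaty \cite{ss}, they attach to the points $a_i$ of a configuration that lie in $[0,N]^d$ the energy
\begin{align*}
\W&=-\frac1N\sum_{i\ne j}\log\left|2\sin\frac{\pi(a_i-a_j)}N\right|+\log N &&\text{if } d=1,\\
\W&=\frac1{2\pi N^2}\sum_{i\ne j}E_N(a_i-a_j)+\log\frac N{2\pi\eta(i)^2}&&\text{if } d=2.
\end{align*}
Here $E_N(x)=\sum_{k\in\Z^2\setminus\{0\}}|k|^{-2}e^{2\pi i k\cdot x/N}$, and $\eta(i)$ is the value of Dedekind's function at $\sqrt{-1}$. The question of whether such an energy statistic concentrates goes back to Dyson and Mehta \cite{dm}.

The theorem of \cite{bs} says that, for the sine processes with $\beta=1,2,4$ and for the Ginibre process, $\Var(\W)\to0$ and $\E\W$ tends to an explicit constant. The proof there writes the variance as six integrals of the singular kernel against cluster functions. Three of them are of leading order and must be shown to cancel. For $\beta=4$ the cluster functions are not integrable, and several integrations by parts are needed, some in fourfold integrals.

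We do not expand the variance of $\W$. Instead we write the kernel as a superposition of Gaussians of all widths $r$, and cut at $r=R$. The widths below $R$ give an integrable kernel, for which the law of large numbers is elementary. Each width $r>R$ gives the mean square of a smoothed discrepancy, and the triangle inequality bounds the sum of these contributions by $CR^{-\delta}$ in $L^2$, uniformly in $N$. No cancellation has to be found. The slow decay of the correlations now matters only for the fourth moment of the number of points in a set.

Our results are as follows.
\begin{itemize}
\item A stationary process with bounded, asymptotically factorizing correlation functions and small discrepancies has an energy that converges in $L^2$ to a constant (Theorem~\ref{th1}).
\item This applies to the four processes above and to the zeros of the Gaussian analytic function (GAF), and it yields the five constants (Theorem~\ref{th2}). We thus obtain Theorems 4 and 5 of \cite{bs}, together with the limiting values found there.
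\item The general expectation formulas, Theorems 1 and 2 of \cite{bs}, also have short proofs (Theorems~\ref{th3} and~\ref{th4}). They are not needed for concentration.
\end{itemize}
No result of \cite{bs} is used. We do not address the separate optimization problem of \cite[Section 4]{bs}, or the central limit theorem conjectured in that paper.

The tools are not new. The splitting is Ewald's \cite{ewald}; see \cite{st} for a use of the heat kernel on logarithmic energy. Writing a Coulomb energy as an integral of squared local charges is an idea of Fefferman and de la Llave \cite{fl}. Finiteness of the renormalized energy is related to discrepancy in \cite{gs}, and the mean energy is studied further in \cite{leble}. Closest to our large-scale estimate is the theorem of Huesmann and Lebl\'e \cite{hl} that a planar process has finite regularized energy exactly when its number variance per unit area is summable over dyadic scales. We use an $L^2$ version of this mechanism on the torus. The control of counts by cumulants, and its transfer between symmetry classes, follow Costin and Lebowitz \cite{cl}. The cyclic bound on cluster functions in Section~\ref{sec4} also appears in \cite{bs}. Our contribution is to combine these tools into a proof of concentration.

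Section~\ref{sec2} contains the splitting and Section~\ref{sec3} the general theorem. The specific processes are treated in Section~\ref{sec4}, and the expectation formulas in Section~\ref{sec5}.

\section{Definition and splitting of $\W$}\label{sec2}

Throughout, $d\in\{1,2\}$ and $X$ is a stationary simple point process in $\R^d$ of density $1$, with correlation functions $\rho_k$. We write $\rho_2(x,y)=1-T_2(x-y)$. The discrepancy of a bounded set $A$ is
$$D(A)=\#(X\cap A)-|A|.$$
The points of $X$ in $Q=[0,N)^d$ are $a_1,\dots,a_n$. We denote by $\|\cdot\|_p$ the $L^p$ norm of a random variable and by $\gamma$ Euler's constant, and we set $f^\per(x)=\sum_{m\in\Z^d}f(x+Nm)$.

\subsection{The kernel}

Let $G_N(x)=-\log|2\sin(\pi x/N)|$ if $d=1$, and $G_N=E_N/2\pi$ if $d=2$. This function is periodic, has mean zero, and is continuous off $N\Z^d$. For $k\neq0$ its $k$-th Fourier coefficient is $1/(2|k|)$, respectively $1/(2\pi|k|^2)$. The constant
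$$\ell_N=\lim_{x\to0}\big(G_N(x)+\log|x|\big)$$
equals $\log\frac N{2\pi}$ if $d=1$. If $d=2$ it equals $\log\frac N{2\pi\eta(i)^2}$, by Kronecker's second limit formula \cite[Chapter 20]{lang}. So in both dimensions
\begin{equation}\label{defW}
\W=\frac1{N^d}\sum_{i\ne j}G_N(a_i-a_j)+\ell_N+c_d,\qquad c_1=\log2\pi,\quad c_2=0.
\end{equation}

Let $\phi_r(x)=e^{-\pi|x|^2/r^2}$. Poisson summation gives
\begin{equation}\label{poisson}
\phi_r^\per(x)-(r/N)^d=(r/N)^d\sum_{k\ne0}e^{-\pi r^2|k|^2/N^2}e^{2\pi ik\cdot x/N}.
\end{equation}

\begin{lem}\label{ewald}
For $x\notin N\Z^d$ we have $\displaystyle G_N(x)=\int_0^\infty\big(\phi_r^\per(x)-(r/N)^d\big)\frac{dr}r$.
\end{lem}
\begin{proof}
The bracket has $L^1(Q)$ norm at most $2r^d$, and by \eqref{poisson} it decays exponentially as $r\to\infty$. So the integral converges in $L^1(Q)$, and also locally uniformly off $N\Z^d$. It has mean zero. For $k\ne0$ its Fourier coefficient is $\int_0^\infty s^{d-1}e^{-\pi s^2|k|^2}ds$, which is that of $G_N$.
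\end{proof}

\subsection{The splitting formula}

Fix $R\ge1$ and set
$$g_R(x)=\int_0^R\phi_r(x)\frac{dr}r=\frac12\int_{\pi|x|^2/R^2}^\infty e^{-s}\frac{ds}s,\qquad \lambda_R=\log R-\tfrac12(\gamma+\log\pi).$$
Then $g_R\geq0$, $\int g_R=R^d/d$, and
\begin{equation}\label{gR}
g_R(x)=\lambda_R-\log|x|+O(|x|^2/R^2)\ \text{ for }|x|\le R,\qquad g_R(x)\le C\phi_R(x)\ \text{ for }|x|\ge R.
\end{equation}
In particular, on $[-N/2,N/2]^d$ the difference $g_R^\per-g_R$ is exponentially small as $N\to\infty$. By Lemma~\ref{ewald},
$$G_N=g_R^\per-\frac{R^d}{dN^d}+L,\qquad L(x)=\int_R^\infty\big(\phi_r^\per(x)-(r/N)^d\big)\frac{dr}r .$$
The function $L$ is continuous. Letting $x\to0$ shows that
\begin{equation}\label{L0}
L(0)=\ell_N-\lambda_R+o(1)\qquad\text{as }N\to\infty.
\end{equation}
Insert this decomposition in \eqref{defW}, and add and subtract the diagonal terms of $L$. With $S_k=\sum_je^{2\pi ik\cdot a_j/N}$, formula \eqref{poisson} gives the exact identity
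\begin{equation}\label{split}
\W=H_N+Z_N+\int_R^\infty F_N(r)\frac{dr}r,
\end{equation}
where
\begin{align*}
H_N&=\frac1{N^d}\sum_{i\ne j}g_R^\per(a_i-a_j),\\
Z_N&=c_d+\ell_N-\frac n{N^d}L(0)-\frac{R^d}d\,\frac{n(n-1)}{N^{2d}},\\
F_N(r)&=\frac{r^d}{N^{2d}}\sum_{k\ne0}e^{-\pi r^2|k|^2/N^2}|S_k|^2 .
\end{align*}

\section{Concentration of $\W$: general processes}\label{sec3}

\begin{theo}\label{th1}
Suppose that
\begin{enumerate}
\item[1)] $\rho_2,\rho_3,\rho_4$ are bounded, and for fixed $u,v$ we have $\rho_4(0,u,t,t+v)\to\rho_2(0,u)\rho_2(0,v)$ as $|t|\to\infty$;
\item[2)] there are $C>0$ and $\delta\in(0,1]$ such that $\|D(A)\|_4^2\le Cr^{d-\delta}$ whenever $r\ge1$ and $A$ is convex with diameter at most $r$.
\end{enumerate}
Then the numbers
\begin{equation}\label{wR}
w_R=c_d+\lambda_R-\int_{\R^d}g_RT_2
\end{equation}
have a finite limit $w$ as $R\to\infty$, and $\W\to w$ in $L^2$. Equivalently, $\E\W\to w$ and $\Var(\W)\to0$.
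\end{theo}

\begin{proof}
We fix $R\ge1$ and take the three terms of \eqref{split} in turn.

\medskip\noindent{\it Small scales.}
Let $[x]\in Q$ be the reduction of $x$ modulo $N\Z^d$. Unfolding the periodization gives
\begin{align*}
\E H_N&=\int g_R(u)\,\rho_2(Ns,[Ns+u])\,du\,ds,\\
\E H_N^2&=\int g_R(u)g_R(v)\,\rho_4(Ns,[Ns+u],Ns',[Ns'+v])\,du\,dv\,ds\,ds'+O(N^{-d}),
\end{align*}
with $s,s'\in(0,1)^d$ and $u,v\in\R^d$. The error term accounts for two pairs that share one or two points. It is at most $CN^{-d}\big((\int g_R)^2+\int_Q(g_R^\per)^2\big)$, and both integrals stay bounded as $N\to\infty$.

For fixed $s\ne s'$, $u$ and $v$, the brackets $[\,\cdot\,]$ can be dropped once $N$ is large. By stationarity, assumption 1) and dominated convergence, the two moments tend to $\int g_R(1-T_2)$ and to its square. Hence
$$H_N\to \frac{R^d}d-\int g_RT_2\qquad\text{in }L^2.$$

\noindent{\it The number of points.}
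Assumption 2) gives $\|n/N^d-1\|_4\le CN^{-d/2}$. By \eqref{L0}, and since $L(0)=O(\log N)$, we get $Z_N\to c_d+\lambda_R-R^d/d$ in $L^2$. Thus $H_N+Z_N\to w_R$ in $L^2$.

\medskip\noindent{\it Large scales.}
We claim that
\begin{equation}\label{key}
\|F_N(r)\|_2\le Cr^{-\delta}\qquad\text{for all }r\ge1,\ N\ge1.
\end{equation}
For $r\ge N$, every term of $r^\delta F_N(r)$ is nonincreasing in $r$, because $d+\delta<2\pi$. So we may assume $r\le N$. Let $\psi=\phi_{r/\sqrt2}$ and
$$U(t)=\sum_j\psi^\per(t-a_j)-\int_{\R^d}\psi .$$
By \eqref{poisson} and Parseval's identity, discarding the zero mode,
\begin{equation}\label{parseval}
0\le F_N(r)\le\Big(\frac2r\Big)^d\frac1{N^d}\int_QU(t)^2dt.
\end{equation}
A Gaussian is an average of indicators of balls: $\psi=\int_0^\infty\mathbf 1_{B(0,rs)}\,4\pi se^{-2\pi s^2}ds$. Therefore
$$U(t)=\int_0^\infty\sum_{m\in\Z^d}D\big(Q\cap B(t+Nm,rs)\big)\,4\pi se^{-2\pi s^2}ds .$$
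Since $r\le N$, at most $(2s+2)^d$ of the sets in this sum are nonempty. Each is convex with diameter at most $(2s+2)r$. Assumption 2) and Minkowski's inequality give $\|U(t)\|_4^2\le Cr^{d-\delta}$, uniformly in $t$. Taking $L^2$ norms in \eqref{parseval} proves \eqref{key}.

\medskip\noindent{\it Conclusion.}
By \eqref{key}, the last term of \eqref{split} has $L^2$ norm at most $CR^{-\delta}$. So
$$\limsup_{N\to\infty}\|\W-w_R\|_2\le CR^{-\delta},$$
with $C$ independent of $R$. It follows that $|w_R-w_{R'}|\le C(R^{-\delta}+R'^{-\delta})$. Hence $w_R$ has a limit $w$, and $\W\to w$ in $L^2$.
\end{proof}

\section{Specific processes}\label{sec4}

\begin{theo}\label{th2}
For each of the following processes, normalized to density $1$, we have $\Var(\W)\to0$ and $\E\W\to w$, where
$$\begin{array}{ll}
w=2-\gamma-\log2&\text{for the sine process with }\beta=1,\\[1mm]
w=1-\gamma&\text{for the sine process with }\beta=2,\\[1mm]
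w=\frac32-\gamma-\log2&\text{for the sine process with }\beta=4,\\[1mm]
w=-\frac12(\gamma+\log\pi)&\text{for the Ginibre process,}\\[1mm]
w=-\frac12(1+\log\pi)&\text{for the zeros of the GAF.}
\end{array}$$
\end{theo}

One criterion verifies the assumptions of Theorem~\ref{th1} in four of the five cases. The case $\beta=4$ is then deduced from $\beta=1$.

\subsection{A criterion on cluster functions}

The cluster functions $T_k$ are defined by $\rho_k=\sum(-1)^{k-m}T_{B_1}\cdots T_{B_m}$, where the sum is over partitions of the $k$ variables into blocks $B_1,\dots,B_m$. In particular $T_1=1$. Put $h(v)=(1+|v|)^{-d}$.

\begin{pro}\label{crit}
Suppose that $\int T_2=1$ and that, for $k=2,3,4$,
\begin{equation}\label{cyc}
|T_k(x_1,\dots,x_k)|\le C\sum_{\sigma\in\mathbf S_k}h(x_{\sigma(1)}-x_{\sigma(2)})\cdots h(x_{\sigma(k)}-x_{\sigma(1)}).
\end{equation}
Then the assumptions of Theorem~\ref{th1} hold with $\delta=1/4$, and $w=c_d+\int T_2(v)\log|v|\,dv$.
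\end{pro}
\begin{proof}
The $\rho_k$ are bounded because the $T_k$ are. The difference $\rho_4(0,u,t,t+v)-\rho_2(0,u)\rho_2(0,v)$ is the sum over those partitions in which some block meets both pairs. Each such term tends to $0$ by \eqref{cyc}. This proves 1).

Let $A$ be convex with diameter at most $r$, where $r\ge1$, and set $\tau_k=\int_{A^k}T_k$. The second and fourth cumulants of $\#(X\cap A)$ are
$$\kappa_2=\tau_1-\tau_2,\qquad\kappa_4=\tau_1-7\tau_2+6\tau_3-\tau_4.$$
Bound one factor of each product in \eqref{cyc} by $1$, and integrate the others in succession. This gives $|\kappa_4|\le Cr^d\log^3(2+r)$. Next, by convexity,
$$|A\setminus(A+v)|\le r^{d-1}\min(|v|,r)\le r^{d-1/2}|v|^{1/2}.$$
Since $\int T_2=1$ and $|T_2|\le Ch^2$, we get
$$\kappa_2=\int T_2(v)\,|A\setminus(A+v)|\,dv\le Cr^{d-1/2}.$$
So $\E D(A)^4=\kappa_4+3\kappa_2^2\le Cr^{2d-1/2}$, which is 2).

Finally, $w_R=c_d+\int(\lambda_R-g_R)T_2$. By \eqref{gR}, $\lambda_R-g_R(v)$ tends to $\log|v|$ and is at most $C+\big|\log|v|\big|$ in absolute value. Dominated convergence gives the value of $w$.
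\end{proof}

If $\rho_k=\det[K(x_i,x_j)]$, then
$$T_k=\frac1k\sum_{\sigma\in\mathbf S_k} K(x_{\sigma(1)},x_{\sigma(2)})\cdots K(x_{\sigma(k)},x_{\sigma(1)}).$$
For a quaternion determinant with a $2\times2$ matrix kernel, the same formula holds with half the trace of each product \cite{dyson,tw}. In both cases \eqref{cyc} holds as soon as the entries of $K(x,y)$ are $O(h(x-y))$.

\subsection{Computations on the line}

We recall the classical facts that we need; see \cite{dyson,mehta,forrester}. Let $S(v)=\frac{\sin\pi v}{\pi v}$ for $\beta=1,2$, and $S(v)=\frac{\sin2\pi v}{2\pi v}$ for $\beta=4$. The $\beta=2$ process is determinantal with kernel $S(x-y)$. For $\beta=1,4$ the $\rho_k$ are quaternion determinants with kernel $\left(\begin{smallmatrix}S&S'\\ I&S\end{smallmatrix}\right)(x-y)$. Equivalently,
\begin{equation}\label{pf}
\rho_k=\mathrm{Pf}\left[\begin{pmatrix}-S'&S\\-S&I\end{pmatrix}(x_i-x_j)\right]_{i,j=1}^k .
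\end{equation}
Here $I(v)=\int_0^vS-\frac12\mathrm{sgn}\,v$ for $\beta=1$, and $I(v)=\int_0^vS$ for $\beta=4$.

The Fourier transforms $b_\beta(\xi)=\int T_2(v)e^{-2\pi i\xi v}dv$ are the two-level form factors. They are even, and for $\xi\ge0$
\begin{align*}
b_2(\xi)&=(1-\xi)_+,\qquad\quad
b_4(\xi)=\Big(1-\frac\xi2+\frac\xi4\log|1-\xi|\Big)\mathbf 1_{\xi\le2},\\
b_1(\xi)&=\big(1-2\xi+\xi\log(1+2\xi)\big)\mathbf 1_{\xi\le1}+\Big(\xi\log\frac{2\xi+1}{2\xi-1}-1\Big)\mathbf 1_{\xi>1}.
\end{align*}

The circular $\beta$-ensemble has joint density proportional to $\prod_{i<j}|z_i-z_j|^\beta$ on the unit circle. After rescaling to density $1$, its correlation functions converge to those of the $\beta$-sine process, boundedly on compact sets. We also use the theorem of Mehta and Dyson \cite{md}: keeping every second point of the circular ensemble with $\beta=1$ and $2M$ points, with the parity chosen at random, yields the circular ensemble with $\beta=4$ and $M$ points.

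\begin{proof}[Proof of Theorem~\ref{th2} on the line]
{\it Cases $\beta=1,2$.} All entries of the kernel are $O(h)$, and $\int T_2=b_\beta(0)=1$. So Proposition~\ref{crit} applies.

\smallskip\noindent{\it Case $\beta=4$.} If an arc contains $m$ points, keeping every second point leaves $m/2$ of them, up to an error of at most $1/2$. The Mehta--Dyson theorem, in the limit $M\to\infty$, therefore gives
$$\|D^{\beta=4}([0,r])\|_4\le\tfrac12\|D^{\beta=1}([0,2r])\|_4+\tfrac12 .$$
So assumption 2) is inherited from $\beta=1$.

The entries in \eqref{pf} are bounded, hence so are the $\rho_k$. At the points $(0,u,t,t+v)$, the two diagonal $4\times4$ blocks of the matrix do not depend on $t$. As $t\to\pm\infty$, the off-diagonal block tends to a matrix of rank one, since $S,S'\to0$ and $I$ tends to a constant. The Pfaffian equals the product of the Pfaffians of the diagonal blocks, plus a fixed linear combination of $2\times2$ and $4\times4$ minors of the off-diagonal block. These minors tend to $0$, which proves 1).

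\smallskip\noindent{\it The constants.} Write $w^{(\beta)}$ for the limit. The integral $\int_0^\infty(\frac{\sin x}x)^2\log x\,dx=\frac\pi2(1-\gamma-\log2)$ from \cite[2.6.32.7]{pbm} gives
$$w^{(2)}=\int_\R\Big(\frac{\sin\pi v}{\pi v}\Big)^2\log|2\pi v|\,dv=1-\gamma.$$
The Fourier transform $\widehat{g_R}(\xi)=\int_0^Re^{-\pi r^2\xi^2}dr$ increases to $1/(2|\xi|)$ as $R\to\infty$. By \eqref{wR}, Plancherel's identity and dominated convergence,
$$w^{(\beta)}-w^{(2)}=\int_0^\infty\big(b_2(\xi)-b_\beta(\xi)\big)\frac{d\xi}\xi .$$
The integrals are elementary. For $\beta=1$, the intervals $[0,1]$ and $[1,\infty)$ contribute $2-\frac32\log3$ and $\frac32\log3-1-\log2$, with sum $1-\log2$. For $\beta=4$, the intervals $[0,1]$ and $[1,2]$ contribute $-\frac14$ and $\frac34-\log2$, with sum $\frac12-\log2$.
\end{proof}

\subsection{Computations in the plane}

The Ginibre process is determinantal with kernel $K(x,y)=e^{-\frac\pi2(|x|^2+|y|^2-2x\bar y)}$.

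The GAF is $\sum_j\xi_jz^j/\sqrt{j!}$, with independent standard complex Gaussians $\xi_j$. Its zeros, rescaled to density $1$, have $T_2(v)=-\frac12f''(\pi|v|^2/2)$ with $f(u)=u^2(\coth u-1)$ \cite{fh}. By \cite[Theorems 1.3 and 1.4]{ns}, each $\rho_k$ is bounded, and it factorizes up to an error $Ce^{-c\Delta^2}$ when its arguments form two groups at distance $\Delta$.

\begin{proof}[Proof of Theorem~\ref{th2} in the plane]
{\it Ginibre.} We have $|K(x,y)|=e^{-\pi|x-y|^2/2}$ and $T_2(v)=e^{-\pi|v|^2}$. So Proposition~\ref{crit} applies, and
$$w=\frac12\int_0^\infty e^{-s}\log\frac s\pi\,ds=-\frac12(\gamma+\log\pi).$$

\noindent{\it GAF.} Any $k$ points of diameter $\Delta$ split into two groups at distance at least $\Delta/k$. The function $T_k$ is a polynomial in the correlation functions, and it vanishes when they factorize across the two groups. Hence $|T_k|\le Ce^{-c\Delta^2}$, which implies \eqref{cyc}. Also $\int T_2=f'(0)=1$. So Proposition~\ref{crit} applies, and $w=-\frac12\int_0^\infty f''(u)\log\frac{2u}\pi\,du$. Two integrations by parts give
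$$\int_\varepsilon^\infty f''(u)\log\frac{2u}\pi\,du=-f'(\varepsilon)\log\frac{2\varepsilon}\pi+\frac{f(\varepsilon)}\varepsilon+\log(1-e^{-2\varepsilon}),$$
and this tends to $1+\log\pi$ as $\varepsilon\to0$.
\end{proof}

\section{Expectation of $\W$ under two-point assumptions}\label{sec5}

This section uses only $T_2$. Put $\chi(x)=\prod_{i=1}^d(1-|x_i|)_+$. Since $G_N$ has mean zero, \eqref{defW} gives
\begin{equation}\label{EW}
\E\W=c_d+\ell_N-\int_{\R^d}\chi(v/N)\,G_N(v)\,T_2(v)\,dv .
\end{equation}
Integrals over $\R$ are understood as improper integrals. In both theorems below, $c=\int T_2$ is at most $1$ when it converges, because
$$0\le N^{-d}\,\Var(n)=1-\int\chi(v/N)T_2(v)\,dv\longrightarrow1-c.$$

\subsection{The one-dimensional case}

\begin{theo}\label{th3}
Let $d=1$ and let $T_2$ be bounded. Suppose that for some $\varepsilon>0$ there is a sequence $\log N\ll\alpha_N\ll N^{1/2-\varepsilon}$ such that
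\begin{equation}\label{osc}
\sup_{\alpha_N\le A\le N-\alpha_N}\Big|\int_{\alpha_N}^AG_NT_2\Big|\to0 .
\end{equation}
\begin{enumerate}
\item[(i)] If $\int T_2(v)\log|v|\,dv$ converges and $\int T_2=c\ne1$, then $\E\W\to+\infty$.
\item[(ii)] If $\int T_2=1$ and $1-\int_{-\alpha_N}^{\alpha_N}T_2=o(1/\log N)$, then $\E\W$ has a finite limit exactly when $\int T_2(v)\log|v|\,dv$ converges. The limit is then $\log2\pi+\int T_2(v)\log|v|\,dv$.
\end{enumerate}
\end{theo}
\begin{proof}
Write $\alpha=\alpha_N$ and $\Phi(A)=\int_0^AG_NT_2$. By evenness and Fubini's theorem, \eqref{EW} reads
$$\E\W=\log N-\frac2N\int_0^N\Phi(A)\,dA.$$
The difference $\Phi(A)-\Phi(\alpha)$ is $o(1)$ on $[\alpha,N-\alpha]$. It is $O(\alpha\log N)$ on the rest of $[0,N]$, which has length $2\alpha$. So $\E\W=\log N-2\Phi(\alpha)+o(1)$. On $(0,\alpha]$ we have $G_N(v)=\log\frac N{2\pi v}+O(\alpha^2/N^2)$, and therefore
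$$\E\W=\Big(1-\int_{-\alpha}^\alpha T_2\Big)\log N+\int_{-\alpha}^\alpha T_2(v)\log|2\pi v|\,dv+o(1).$$
This proves (i). It also proves (ii), once we know that convergence of $\int_0^AT_2(v)\log v\,dv$ along $A=\alpha_N$ implies convergence as $A\to\infty$.

For large $N$, the ratio $\log v/G_N(v)$ is positive, increasing and at most $2$ on $[\alpha_N,\sqrt N]$. By \eqref{osc} and the second mean value theorem, $\int_{\alpha_N}^AT_2(v)\log v\,dv\to0$ uniformly for $A$ in this interval. Every large $A$ lies in the interval with $N=\lceil A^2\rceil$, and we are done.
\end{proof}

\subsection{The two-dimensional case}

In \cite{bs} the next statement also assumes a second and a third moment for $|T_2|$.

\begin{theo}\label{th4}
Let $d=2$, suppose that $\int|v|\,|T_2(v)|\,dv<\infty$, and put $c=\int T_2$. If $c\ne1$, then $\E\W\to+\infty$. If $c=1$, then $\E\W\to\int T_2(v)\log|v|\,dv\in(-\infty,+\infty]$.
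\end{theo}
\begin{proof}
The last integral is well defined and is not $-\infty$, because $T_2\le1$. The function $G_1(x)+\log|x|$ is smooth near $0$, and $\chi$ vanishes at least linearly at the other logarithmic singularities of $G_1$. Hence, uniformly on $\R^2\setminus\{0\}$,
$$\chi(x)G_1(x)=\ell_1-\log|x|+O(|x|^{1/2}).$$
Since $G_N(v)=G_1(v/N)$ and $\ell_N=\ell_1+\log N$, formula \eqref{EW} becomes
$$\E\W=(1-c)\,\ell_N+\int T_2(v)\log|v|\,dv+O(N^{-1/2}).$$
As $c\le1$, both claims follow.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bs} A. Borodin, S. Serfaty, Renormalized energy concentration in random matrices, {\it Comm. Math. Phys.} 320 (2013), 199--244; arXiv:1201.2853.
\bibitem{cl} O. Costin, J. L. Lebowitz, Gaussian fluctuation in random matrices, {\it Phys. Rev. Lett.} 75 (1995), 69--72.
\bibitem{dyson} F. J. Dyson, Correlations between eigenvalues of a random matrix, {\it Comm. Math. Phys.} 19 (1970), 235--250.
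\bibitem{dm} F. J. Dyson, M. L. Mehta, Statistical theory of the energy levels of complex systems IV, {\it J. Math. Phys.} 4 (1963), 701--712.
\bibitem{ewald} P. P. Ewald, Die Berechnung optischer und elektrostatischer Gitterpotentiale, {\it Ann. Phys.} 369 (1921), 253--287.
\bibitem{fl} C. Fefferman, R. de la Llave, Relativistic stability of matter I, {\it Rev. Mat. Iberoamericana} 2 (1986), 119--213.
\bibitem{forrester} P. J. Forrester, {\it Log-Gases and Random Matrices}, Princeton University Press, 2010.
\bibitem{fh} P. J. Forrester, G. Honner, Exact statistical properties of the zeros of complex random polynomials, {\it J. Phys. A} 32 (1999), 2961--2981.
\bibitem{gs} Y. Ge, E. Sandier, On lattices with finite Coulombian interaction energy in the plane, arXiv:1307.2621.
\bibitem{hl} M. Huesmann, T. Lebl\'e, The link between hyperuniformity, Coulomb energy, and Wasserstein distance to Lebesgue for two-dimensional point processes, arXiv:2404.18588.
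\bibitem{lang} S. Lang, {\it Elliptic Functions}, 2nd ed., Springer, 1987.
\bibitem{leble} T. Lebl\'e, Logarithmic, Coulomb and Riesz energy of point processes, {\it J. Stat. Phys.} 162 (2016), 887--923.
\bibitem{mehta} M. L. Mehta, {\it Random Matrices}, 3rd ed., Elsevier, 2004.
\bibitem{md} M. L. Mehta, F. J. Dyson, Statistical theory of the energy levels of complex systems V, {\it J. Math. Phys.} 4 (1963), 713--719.
\bibitem{ns} F. Nazarov, M. Sodin, Correlation functions for random complex zeroes: strong clustering and local universality, {\it Comm. Math. Phys.} 310 (2012), 75--98; arXiv:1005.4113.
\bibitem{pbm} A. P. Prudnikov, Yu. A. Brychkov, O. I. Marichev, {\it Integrals and Series}, Vol. 1, Gordon and Breach, 1986.
\bibitem{ss} E. Sandier, S. Serfaty, From the Ginzburg--Landau model to vortex lattice problems, {\it Comm. Math. Phys.} 313 (2012), 635--743.
\bibitem{st} S. Steinerberger, On the logarithmic energy of points on $S^2$, arXiv:2011.04630.
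\bibitem{tw} C. A. Tracy, H. Widom, Correlation functions, cluster functions, and spacing distributions for random matrices, {\it J. Stat. Phys.} 92 (1998), 809--835.
\end{thebibliography}

\end{document}
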